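\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathrm{Mod}_{0,2n+2}}
\newcommand{\PM}{\mathrm{PMod}_{0,2n+2}}
\newcommand{\LM}{\mathrm{LMod}_{2n+2}}
\newcommand{\LMp}{\mathrm{LMod}_{2n+2,\ast}}
\newcommand{\LMb}{\mathrm{LMod}_{2n+1}^1}
\newcommand{\SM}{\mathrm{SMod}_{g;k}}
\newcommand{\SMp}{\mathrm{SMod}_{g,\ast;k}}
\newcommand{\SMb}{\mathrm{SMod}_{g;k}^1}
\newcommand{\comm}{\rightleftarrows}
\newcommand{\wt}{\widetilde}

\title[Presentations for balanced superelliptic mapping class groups]{A short proof of the presentations for the balanced superelliptic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

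\begin{document}

\begin{abstract}
Hirose and Omori found finite presentations for the balanced superelliptic mapping class groups of a closed surface, of a surface with a marked point and of a surface with a boundary component, and for the corresponding liftable groups. We derive all six from Artin's presentation of the braid group, by labelling the crossings of two-coloured braids. The proof shows that the pentagonal relations are redundant. It also shows that, for closed surfaces, one commutative relation has to be included when there are exactly six branch points.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\geq1$ and $k\geq3$, put $g=n(k-1)$, and write $\Sigma_g$ for the closed oriented surface of genus $g$. The \emph{balanced superelliptic covering} $p\colon\Sigma_g\to\Sigma_0$ is a cyclic covering of degree $k$, branched over a set $\B=\{p_1,\dots,p_{2n+2}\}$. Its local monodromies are alternately $\zeta$ and $\zeta^{-1}$, where $\zeta$ generates the deck group. Removing an open disk around $p_{2n+2}$, and its preimage, gives surfaces $\Sigma_0^1$ and $\Sigma_g^1$ with one boundary component.

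An orientation-preserving homeomorphism of $\Sigma_g$ is \emph{symmetric} if it normalizes $\langle\zeta\rangle$. The homeomorphisms of $(\Sigma_0,\B)$ induced by symmetric ones are \emph{liftable}. Symmetric homeomorphisms represent subgroups
\[
\SM,\qquad\SMp,\qquad\SMb
\]
of the mapping class groups of $\Sigma_g$, of $\Sigma_g$ with the marked point $p^{-1}(p_{2n+2})$, and of $\Sigma_g^1$ relative to its boundary. These are the \emph{balanced superelliptic mapping class groups}. The corresponding \emph{liftable mapping class groups} downstairs are denoted by $\LM$, $\LMp$ and $\LMb$. The first is a subgroup of the mapping class group $\M$ of $(\Sigma_0,\B)$, and the second is the stabilizer of $p_{2n+2}$ in the first.

The analogous groups for $k=2$ go back to Birman and Hilden \cite{BH1}. For $k\geq3$, Ghaswala and Winarski \cite{GW} determined which mapping classes lift and presented $\LM$. Hirose and Omori \cite{HO} then presented all six groups. Later, Omori \cite{O} generated each of them by at most three elements, and Kapari, Rajeevsarathy and Sanghi \cite{KRS} gave an algorithm that produces presentations for general cyclic coverings of the sphere. The proof in \cite{HO} first presents the pure mapping class group of the sphere and passes to a finite extension. It then converts four families of lantern relations into the stated relations by long calculations with words \cite[Sections~5.4--5.6]{HO}. We know of no other proof of these presentations.

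This paper gives a short one (Theorems~\ref{Lb}--\ref{Lc} and \ref{Sb}--\ref{Sc}). It needs neither a presentation of a pure group nor those calculations. We also recover the first homology groups.

\begin{thm}[\cite{GW} for $\LM$, and \cite{HO}]\label{HL}
Let $d=2$ for odd $n$ and $d=1$ for even $n$. Let $\rho=1$ for $n=1$ and $\rho=2$ for $n\geq2$. Then
\begin{gather*}
H_1(\LM)\cong\Z\oplus\Z_2\oplus\Z_d,\qquad H_1(\LMp)\cong\Z^\rho\oplus\Z_{dn},\\
H_1(\LMb)\cong\Z^{\rho+1}.
\end{gather*}
\end{thm}

\begin{thm}[\cite{HO}]\label{HS}
Let $d'=2$ if $n$ is odd and $k$ is even, and $d'=1$ otherwise. Then
\begin{gather*}
H_1(\SM)\cong\Z\oplus\Z_2\oplus\Z_{dd'},\qquad H_1(\SMp)\cong\Z^\rho\oplus\Z_{dkn},\\
H_1(\SMb)\cong\Z^{\rho+1}.
\end{gather*}
\end{thm}

The main step, Theorem~\ref{core}, presents the group $L$ of parity-preserving braids on $2n+1$ strands by four families of local relations. These are a part of the relations of \cite{HO}. Four of the six groups are $L$ or a quotient of $L$ by one central element. The other two are handled by bounding the order of a finite quotient.

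The group $L$ is conjugate to a mixed braid group, and mixed braid groups were presented by Manfredini \cite{M}. Our elements $a_i$, $b_j$ and $c_{1,1}$ play the role of his generators, but we do not use his theorem. The labelling argument is the Reidemeister--Schreier method, written as a group action. The generators and the relations are those of \cite{HO}.

One point in the closed case needs care. In \cite[Lemma~5.5]{HO}, the commutative relations involving the generator $h_{2n}$ are obtained from the others by conjugating with an involution $r$. However, $r$ carries the relation $h_1h_{2n}=h_{2n}h_1$ to itself. We prove that this relation does follow from the listed ones for $n\geq3$, and that it does not for $n=2$ (Remark~\ref{needed}). So we include it when $n=2$. Statement numbers in \cite{HO} refer to the arXiv version.

Section~\ref{prelim} fixes notation and verifies the relations. Section~\ref{braid} presents $L$, and Section~\ref{structure} relates $L$ to the six groups. Sections~\ref{liftable} and \ref{symmetric} treat the liftable groups and the balanced superelliptic groups, respectively.

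\section{Preliminaries}\label{prelim}

\subsection{The balanced superelliptic covering space}

Take $\Sigma_0=\mathbb C\cup\{\infty\}$ and $p_i=i-n-\frac32$. An anticlockwise loop around $p_i$ has monodromy $\zeta$ for odd $i$ and $\zeta^{-1}$ for even $i$. For $i\leq j$, let $D_{i,j}$ be the round disk with diameter $[p_i-\frac13,p_j+\frac13]$, and put $\gamma_{i,j}=\partial D_{i,j}$. We take $\Sigma_0^1=D_{1,2n+1}$.

Let $\Psi\colon\M\to S_{2n+2}$ be the action on $\B$, and $\PM$ its kernel. Let $W$ be the group of permutations that preserve the parity of every index or reverse the parity of every index. Its order is $2((n+1)!)^2$. We use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item \cite[Lemma~3.6]{GW} $\LM=\Psi^{-1}(W)$.
\item \cite{BH2}, see also \cite[Section~2.1]{GM}. Projection induces an isomorphism $\SMb\to\LMb$, and a surjection $\theta\colon\SM\to\LM$ whose kernel $\langle\zeta\rangle$ has order $k$.
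\item \cite[Proposition~3.19]{FM} Extension by the identity maps the mapping class group of $(\Sigma_0^1,\B-\{p_{2n+2}\})$ onto the stabilizer of $p_{2n+2}$ in $\M$. The kernel is generated by the boundary twist.
\end{enumerate}
\end{thm}

A parity-preserving homeomorphism preserves the monodromy, so its lifts commute with $\zeta$. A parity-reversing one inverts the monodromy, so its lifts conjugate $\zeta$ to $\zeta^{-1}$.

\subsection{Liftable elements}

Write $x\comm y$ for $xy=yx$. For $m\leq2n+2$, the mapping class group of the marked disk $D_{1,m}$ is the braid group $B_m$. By Artin \cite{A}, it is presented by the half-twists $\sigma_1,\dots,\sigma_{m-1}$ and the relations
\[
\sigma_i\comm\sigma_j\quad(|i-j|\geq2),\qquad\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\]
Its pure subgroup is generated by the braids
\[
A_{i,j}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}\qquad(i<j).
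\]
Let $L\subset B_{2n+1}$ consist of the parity-preserving braids, and let $P\subset L$ consist of the pure ones.

Let $t_{i,j}$ be the right-handed Dehn twist along $\gamma_{i,j}$. It is the full twist of the strands $i,\dots,j$, and $t_{i,i}=1$. Put
\[
t_i=t_{i,i+1}=\sigma_i^2,\qquad h_i=\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad z=t_{1,2n+1}.
\]
The \emph{supports} of $t_i$ and $h_i$ are $\{i,i+1\}$ and $\{i,i+1,i+2\}$. Finally, let $r$ be the parity-reversing rotation $x\mapsto-x$ of $\Sigma_0$. Conjugation by $r$ sends $h_i$ to $h_{2n+1-i}$ and $t_{i,j}$ to $t_{2n+3-j,2n+3-i}$.

We use two standard facts about full twists. First,
\begin{equation}\label{J}
J_{i,j}:=\sigma_{j-1}\cdots\sigma_i\,\sigma_i\cdots\sigma_{j-1}=t_{i,j}t_{i,j-1}^{-1}.
\end{equation}
In particular, $J_{i,j}$ commutes with $\sigma_i,\dots,\sigma_{j-2}$. Second, \emph{cabling}, which replaces each strand by a block of parallel strands, is a homomorphism on pure braids, and its image commutes with the full twist of each block. The full twist of a union of consecutive blocks is the cabled full twist times the full twists of those blocks.

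\subsection{Basic relations among liftable elements}

Consider the following relations, for all indices for which the letters are defined.
\begin{enumerate}
\item[(R1)] Two of the letters $h_i$, $t_j$ commute if their supports are disjoint.
\item[(R2)] $h_it_i=t_{i+1}h_i$ and $t_ih_i=h_it_{i+1}$.
\item[(R3)] $t_{i+2}h_ih_{i+1}=h_ih_{i+1}t_i=t_ih_{i+1}h_i=h_{i+1}h_it_{i+2}$.
\item[(R4)] $h_ih_{i+2}h_it_{i+1}^{-1}=t_{i+2}^{-1}h_{i+2}h_ih_{i+2}$.
\end{enumerate}
In any group where (R2) holds, we can put
\[
u_i=t_i^{-1}h_i=h_it_{i+1}^{-1},\qquad v_i=h_it_i^{-1}=t_{i+1}^{-1}h_i.
\]

\begin{lem}\label{uv}
Assume that (R1)--(R3) hold in a group. Then $u_i\comm v_{i+1}$ and $v_i\comm u_{i+1}$. Moreover, (R4) is equivalent to the braid relation between $u_i$ and $u_{i+2}$, and to the one between $v_i$ and $v_{i+2}$.
\end{lem}

\begin{proof}
The first claim follows from (R3), $t_i\comm t_{i+2}$ and
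\begin{align*}
u_iv_{i+1}&=t_i^{-1}h_ih_{i+1}\cdot t_{i+1}^{-1},&v_{i+1}u_i&=t_{i+2}^{-1}h_{i+1}h_i\cdot t_{i+1}^{-1},\\
v_iu_{i+1}&=t_{i+1}^{-1}\cdot h_ih_{i+1}t_{i+2}^{-1},&u_{i+1}v_i&=t_{i+1}^{-1}\cdot h_{i+1}h_it_i^{-1}.
\end{align*}
For the second, (R1) gives
\begin{align*}
u_iu_{i+2}u_i&=t_i^{-1}(h_ih_{i+2}h_it_{i+1}^{-1})t_{i+3}^{-1},\\
u_{i+2}u_iu_{i+2}&=t_i^{-1}(t_{i+2}^{-1}h_{i+2}h_ih_{i+2})t_{i+3}^{-1},
\end{align*}
and conjugation by $t_it_{i+3}^{-1}$ takes $(u_i,u_{i+2})$ to $(v_i,v_{i+2})$.
\end{proof}

The presentations of \cite{HO} contain three further families. The first is
\begin{equation}
h_i^\varepsilon h_{i+1}^\varepsilon h_{i+2}^\varepsilon h_i^\varepsilon=h_{i+2}^\varepsilon h_i^\varepsilon h_{i+1}^\varepsilon h_{i+2}^\varepsilon\qquad(\varepsilon=\pm1).\tag{C}
\end{equation}
The second consists of the \emph{pentagonal relations}. For $i_1<\dots<i_5$, write $\tau_{\mu\nu}=t_{i_\mu,i_\nu-1}$. The relation is
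\begin{equation}
\tau_{25}^{-1}\tau_{35}\tau_{24}\tau_{13}\tau_{14}^{-1}=\tau_{14}^{-1}\tau_{13}\tau_{24}\tau_{35}\tau_{25}^{-1}.\tag{P}
\end{equation}
For the third, let $i<j$ and $s=\lfloor(j-i+1)/2\rfloor$. Put $\Pi=t_{i+2s-2}\cdots t_{i+2}t_i$ and $K=(h_{i+2s-3}\cdots h_{i+1}h_i)^s$, with $K=1$ if $s=1$. The relation is
\begin{equation}
t_{i,j}=\begin{cases}\Pi^{2-s}K&\text{if $j-i$ is odd},\\
\Pi^{1-s}(h_{j-2}\cdots h_{i+2}h_i)(h_ih_{i+2}\cdots h_{j-2})K&\text{if $j-i$ is even}.\end{cases}\tag{T}
\end{equation}

\begin{lem}\label{true}
The relations (R1)--(R4), (C), (P) and (T) hold in $B_m$.
\end{lem}

\begin{proof}
By shifting indices we may assume $i=1$. Relation (R1) is clear, and (R2) holds because conjugation by $h_1$ exchanges $\sigma_1$ and $\sigma_2$.

(R3). Let $X_l=\sigma_{l+1}\sigma_l\sigma_{l+2}\sigma_{l+1}$. This is a cabled crossing of two pairs of strands, and conjugation by it exchanges $\sigma_l$ and $\sigma_{l+2}$. Hence
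\begin{equation}\label{X}
h_lh_{l+1}=\sigma_lX_l\sigma_{l+2}=t_lX_l,\qquad h_{l+1}h_l=\sigma_{l+2}X_l\sigma_l=X_lt_l.
\end{equation}
All four words in (R3) therefore equal $t_1t_3X_1$.

(R4). Conjugation by $\sigma_1^{-1}\sigma_4$ takes $(\sigma_2,\sigma_3)$ to $(u_1,u_3)$. Now apply Lemma~\ref{uv}.

(C). By \eqref{X}, $h_1h_2h_3=t_1Y\sigma_4$ with $Y=(\sigma_2\sigma_3\sigma_4)(\sigma_1\sigma_2\sigma_3)$. We have $\sigma_4\comm h_1$, $Yh_1=h_3Y$ and $t_1\comm h_3$, which gives the case $\varepsilon=1$. The automorphism $\sigma_l\mapsto\sigma_l^{-1}$ gives the other case.

(P). On four strands the relation reads
\[
h_2^{-2}t_3t_2t_1h_1^{-2}=h_1^{-2}t_1t_2t_3h_2^{-2}.
\]
Now $v_2^{-2}=t_2h_2^{-2}t_3=t_2t_3h_2^{-2}$ and $u_1^{-2}=t_2h_1^{-2}t_1=t_2t_1h_1^{-2}$. After left multiplication by $t_2$, the relation thus becomes $v_2^{-2}u_1^{-2}=u_1^{-2}v_2^{-2}$, which holds by Lemma~\ref{uv}. The general case follows by cabling, since each block twist occurs with the same total exponent on both sides.

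(T). Let $Z=X_{2s-3}\cdots X_3X_1$, the cable of $\sigma_{s-1}\cdots\sigma_1\in B_s$ with blocks of size two. Conjugation by $Z$ permutes $t_1,t_3,\dots,t_{2s-1}$ cyclically, and $Z^s\Pi=t_{1,2s}$. From \eqref{X} and $t_{l+2}X_l=X_lt_l$ we get $h_{2s-2}\cdots h_2h_1=Zt_1^{s-1}$. Hence
\[
K=Z^s\Pi^{s-1}=\Pi^{s-2}t_{1,2s},
\]
which is the first case. For the second, let $S=\sigma_1\sigma_3\cdots\sigma_{2s-1}$. Commutations alone give
\[
h_{2s-1}\cdots h_3h_1=S\sigma_{2s}\cdots\sigma_2\sigma_1,\qquad h_1h_3\cdots h_{2s-1}=\sigma_1\sigma_2\cdots\sigma_{2s}S.
\]
The product of these two braids is $SJ_{1,2s+1}S=\Pi J_{1,2s+1}$. So the right side of (T) equals $J_{1,2s+1}t_{1,2s}=t_{1,2s+1}$.
\end{proof}

\begin{lem}\label{gen}
The $t_{i,j}$ with $1\leq i<j\leq2n+1$ generate $P$. The elements $h_1,\dots,h_{2n-1}$ and $t_1,\dots,t_{2n}$ generate $L$.
\end{lem}

\begin{proof}
We have $A_{i,j}=J_{i,j}J_{i+1,j}^{-1}$, where $J_{j,j}=1$, so \eqref{J} gives the first claim. The second follows from (T), because the $h_i$ induce the generators $(i\ i+2)$ of $L/P\cong S_{n+1}\times S_n$.
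\end{proof}

\section{A finite presentation for the parity-preserving braid group}\label{braid}

\begin{thm}\label{core}
The group $L$ is presented by the generators $h_1,\dots,h_{2n-1}$, $t_1,\dots,t_{2n}$ and the relations (R1)--(R4).
\end{thm}

Let $G$ be the group with this presentation. Lemmas~\ref{true} and \ref{gen} give a surjection $\phi\colon G\to L$. To show that $\phi$ is injective, we construct an action of $B_{2n+1}$ whose restriction to $L$ contains the regular action of $G$.

In $G$, put $a_i=u_{2i-1}$ for $1\leq i\leq n$ and $b_j=v_{2j}$ for $1\leq j\leq n-1$. By (R1) and Lemma~\ref{uv}:
\begin{enumerate}
\item[(i)] The $a_i$ satisfy Artin's relations, so do the $b_j$, and every $a_i$ commutes with every $b_j$.
\end{enumerate}
Because of the last assertion, there are unique elements $c_{i,j}\in G$, for $1\leq i\leq n+1$ and $1\leq j\leq n$, such that $c_{1,1}=t_1$ and
\begin{enumerate}
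\item[(ii)] $c_{i,j}a_i=a_ic_{i+1,j}$ and $b_jc_{i,j}=c_{i,j+1}b_j$.
\end{enumerate}
The definitions of $a_i$ and $b_j$ say that
\begin{equation}\label{hab}
h_{2i-1}=t_{2i-1}a_i=a_it_{2i},\qquad h_{2j}=b_jt_{2j}=t_{2j+1}b_j.
\end{equation}
Comparing this with (ii), we find by induction that
\begin{equation}\label{stair}
c_{i,i}=t_{2i-1},\qquad c_{i+1,i}=t_{2i}.
\end{equation}

\begin{lem}\label{crel}
The following hold in $G$.
\begin{enumerate}
\item[(iii)] $a_l\comm c_{i,j}$ if $i\notin\{l,l+1\}$, and $b_l\comm c_{i,j}$ if $j\notin\{l,l+1\}$.
\item[(iv)] $a_i\comm c_{i+1,j}c_{i,j}$ and $b_j\comm c_{i,j}c_{i,j+1}$.
\item[(v)] $c_{i,j}\comm c_{i',j'}$ if $i<i'$ and $j<j'$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by $b_j$ fixes every $a_l$ and takes $c_{i,j}$ to $c_{i,j+1}$ for every $i$. So each statement about an $a$ in (iii) and (iv) need only be checked for one value of $j$. Likewise, each statement about a $b$ need only be checked for one value of $i$. We choose these values so that \eqref{stair} applies.

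In (iii), take $j=\min(i,n)$ for the first statement and $i=j$ for the second. Then $c_{i,j}$ is a generator $t_q$ whose support misses that of $h_{2l-1}$, respectively $h_{2l}$. So (R1) applies.

In (iv), take $j=i$ for the first statement and $i=j+1$ for the second. By \eqref{hab} and (R2),
\begin{gather*}
a_it_{2i}t_{2i-1}=h_{2i-1}t_{2i-1}=t_{2i}h_{2i-1}=t_{2i}t_{2i-1}a_i,\\
b_jt_{2j}t_{2j+1}=h_{2j}t_{2j+1}=t_{2j}h_{2j}=t_{2j}t_{2j+1}b_j.
\end{gather*}

In (v), if $i>1$, conjugation by $a_{i-1}$ lowers $i$ by one and fixes $c_{i',j'}$, by (ii) and (iii). If $i=1$ and $i'>2$, conjugation by $a_{i'-1}$ lowers $i'$ and fixes $c_{1,j}$. The $b_l^{-1}$ lower $j$ and $j'$ in the same way. So the pair is conjugate to $(c_{1,1},c_{2,2})=(t_1,t_3)$, which commutes by (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $\Omega$ be the set of words with $n+1$ letters $O$ and $n$ letters $E$. In any such word, $O_i$ denotes the $i$th $O$ from the left, and $E_j$ the $j$th $E$. For $\omega\in\Omega$ and $1\leq q\leq2n$, let $\omega s_q$ be obtained by exchanging the letters in positions $q$ and $q+1$. Define a \emph{label} $\lambda_q(\omega)\in G$ from these two letters of $\omega$:
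\[
O_iO_{i+1}\mapsto a_i,\qquad E_jE_{j+1}\mapsto b_j,\qquad O_iE_j\mapsto c_{i,j},\qquad E_jO_i\mapsto1.
\]
We claim that the permutations
\[
(x,\omega)\cdot\sigma_q=(x\lambda_q(\omega),\,\omega s_q)
\]
of $G\times\Omega$ define a right action of $B_{2n+1}$. The $s_q$ satisfy Artin's relations, so we only have to compare products of labels.

Let $|q-q'|\geq2$. Exchanging one of the two pairs of letters changes neither the other pair nor its subscripts. So $\sigma_q\sigma_{q'}$ and $\sigma_{q'}\sigma_q$ collect the same two labels, in opposite orders. These labels come from disjoint pairs of letters of one word, so they commute by (i), (iii) or (v).

For the braid relation there are eight cases.
\[
\begin{array}{l|l|l|c}
\text{letters }q,\,q+1,\,q+2&\sigma_q\sigma_{q+1}\sigma_q&\sigma_{q+1}\sigma_q\sigma_{q+1}&\text{equal by}\\\hline
O_iO_{i+1}O_{i+2}&a_ia_{i+1}a_i&a_{i+1}a_ia_{i+1}&\text{(i)}\\
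E_jE_{j+1}E_{j+2}&b_jb_{j+1}b_j&b_{j+1}b_jb_{j+1}&\text{(i)}\\
O_iE_jO_{i+1}&c_{i,j}a_i&a_ic_{i+1,j}&\text{(ii)}\\
E_jO_iE_{j+1}&b_jc_{i,j}&c_{i,j+1}b_j&\text{(ii)}\\
O_iO_{i+1}E_j&a_ic_{i+1,j}c_{i,j}&c_{i+1,j}c_{i,j}a_i&\text{(iv)}\\
O_iE_jE_{j+1}&c_{i,j}c_{i,j+1}b_j&b_jc_{i,j}c_{i,j+1}&\text{(iv)}\\
E_jO_iO_{i+1}&a_i&a_i&\\
E_jE_{j+1}O_i&b_j&b_j&
\end{array}
\]
This proves the claim.

Now let $\omega_0=O_1E_1O_2\cdots E_nO_{n+1}$. The braid $\sigma_q^2$ fixes $\omega_0$ and collects the label $t_q$, by \eqref{stair}. The braid $\sigma_q\sigma_{q+1}\sigma_q$ also fixes $\omega_0$. By the third and fourth rows of the table, it collects $c_{i,i}a_i$ if $q=2i-1$, and $b_jc_{j+1,j}$ if $q=2j$. In both cases this is $h_q$, by \eqref{hab}. Thus
\[
(x,\omega_0)\cdot\phi(x')=(xx',\omega_0)
\]
for every generator $x'$ of $G$, and hence for every $x'\in G$. Therefore $\phi$ is injective.
\end{proof}

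\section{Group structures of the liftable and the balanced superelliptic mapping class groups}\label{structure}

Let $f$ be a parity-preserving homeomorphism supported in $D_{1,2n+2}$. Its lifts commute with $\zeta$, so exactly one of them fixes $p^{-1}(\infty)$ pointwise. Call it $\wt f$. By uniqueness of path lifting, if $f$ is supported in $D_{i,j}$, then $\wt f$ is supported in $p^{-1}(D_{i,j})$. Isotopies lift, so $f\mapsto\wt f$ is a homomorphism from the parity-preserving subgroup of $B_{2n+2}$ to $\SM$. It also defines homomorphisms from $L$ to $\SMb$ and $\SMp$.

\begin{lem}\label{twist}
Let $e_j=1$ for odd $j$ and $e_j=0$ for even $j$. In $\SM$ we have
\[
\wt t_{1,j}=\zeta^{e_j}\,\wt t_{j+1,2n+2}\quad(1\leq j\leq2n+1),\qquad\wt t_{1,2n+2}=1.
\]
In particular $\wt z=\zeta$, and this equality also holds in $\SMp$.
\end{lem}

\begin{proof}
Represent $t_{1,j}$ by a twist supported in a collar of the boundary of $D_{1,j}$. Its lift is the identity over the outside of the collar, and a deck transformation over the inside. The twist adds one turn around $p_1,\dots,p_j$ to an arc crossing the collar. So this deck transformation is the monodromy $\zeta^{e_j}$ of $\gamma_{1,j}$, and $\zeta^{-e_j}\wt t_{1,j}$ is the lift that is the identity over the inside.

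For $j\leq2n+1$, an isotopy of the sphere fixing $\B$ moves this collar to a collar of $\gamma_{j+1,2n+2}$, and moves the inside to the complement of $D_{j+1,2n+2}$. Lifting it gives the first equality, through an isotopy that fixes $p^{-1}(\B)$. For $j=2n+1$, the map $\wt t_{2n+2,2n+2}$ is supported in a disk around the marked point, so it is trivial in $\SMp$. Finally, $\wt t_{1,2n+2}$ is a product of twists along $k$ curves that bound disks.
\end{proof}

\begin{prop}\label{quot}
We have
\[
\LMb=L\cong\SMb,\qquad\LMp\cong L/\langle z\rangle,\qquad\SMp\cong L/\langle z^k\rangle.
\]
The kernel of $L\to\SM$ is $\langle z^k\rangle$. The image of $P$ in $\LM$ is $\ker\Psi$, and its image in $\SM$ is $\ker(\Psi\theta)$.
\end{prop}

\begin{proof}
By Theorem~\ref{known}(1), a mapping class fixing $p_{2n+2}$ lifts if and only if it preserves parity. For $f\in L$, the lift $\wt f$ fixes $\partial\Sigma_g^1$. With Theorem~\ref{known}(2) and (3), this gives the statements about $\LMb$, $\SMb$ and $\LMp$, and shows that $P$ maps onto $\ker\Psi$. The image of $P$ in $\SM$ contains $\wt z=\zeta$, so it equals $\ker(\Psi\theta)$.

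A symmetric homeomorphism fixing the marked point descends to a homeomorphism that is isotopic, relative to $\B$, to some $f\in L$. Lifting this isotopy shows that its class in $\SMp$ is $\zeta^l\wt f=\wt z^{\,l}\wt f$ for some $l$. So $L\to\SMp$ is onto. The composite $L\to\SMp\to\SM\to\LM$ has kernel $\langle z\rangle$. The element $\wt z=\zeta$ has order $k$ in $\SM$, and hence also in $\SMp$. So the maps from $L$ to these two groups both have kernel $\langle z^k\rangle$.
\end{proof}

\begin{lem}\label{rlift}
Every lift $\wt r$ of $r$ satisfies the following relations in $\SM$:
\begin{gather*}
\wt r^{\,2}=1,\qquad\wt r\,\wt h_i=\wt h_{2n+1-i}\,\wt r,\qquad\wt r\,\wt t_i=\wt t_{2n+2-i}\,\wt r,\\
\wt r\,\wt t_{1,j}\,\wt r^{-1}=\wt z^{\,-e_j}\,\wt t_{1,2n+2-j}\quad(2\leq j\leq2n+1).
\end{gather*}
We also have $(\wt t_{1,2n}\wt t_{2n-1}\cdots\wt t_3\wt t_1)^{1-n}(\wt h_{2n}\cdots\wt h_2\wt h_1)^{n+1}=1$.
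\end{lem}

\begin{proof}
The map $\wt r$ preserves $p^{-1}(\infty)$ and inverts $\zeta$. If $\wt r(x)=\zeta^lx$ for a point $x$ of this fibre, then the deck transformation $\wt r^{\,2}$ fixes $x$, so it is trivial. Next, $\wt r\wt f\wt r^{-1}$ fixes the fibre pointwise, so it is the chosen lift of $rfr^{-1}$. Together with Lemma~\ref{twist}, this gives the conjugation formulas. The last relation is the lift of (T) for $t_{1,2n+2}$, since $\wt t_{1,2n+2}=1$ and $\wt t_{2n+1}=\wt t_{1,2n}$.
\end{proof}

\section{Presentations for the liftable mapping class groups}\label{liftable}

\subsection{Main theorems for the liftable mapping class groups}

The following are Theorems~5.1--5.3 of \cite{HO}, with the relations numbered as there. Relation (1)(e) is the addition described in the introduction.

\begin{thm}\label{Lb}
The group $\LMb$ is presented by the generators $h_i$ $(1\leq i\leq2n-1)$ and $t_{i,j}$ $(1\leq i<j\leq2n+1)$ and all relations of the following forms among them, where $t_i=t_{i,i+1}$ and $\varepsilon=\pm1$.
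\begin{enumerate}
\item[(1)(a)] $h_i\comm h_j$ if $j-i\geq3$.
\item[(1)(b)] $t_{i,j}\comm t_{l,m}$ if $[i,j]$ and $[l,m]$ are disjoint or nested.
\item[(1)(c)] $h_l\comm t_{i,j}$ if $[l,l+2]$ is disjoint from $[i,j]$ or contained in it.
\item[(2)(a)] $h_i^\varepsilon t_i=t_{i+1}h_i^\varepsilon$.
\item[(2)(b)] $h_i^\varepsilon h_{i+1}^\varepsilon t_i=t_{i+2}h_i^\varepsilon h_{i+1}^\varepsilon$.
\item[(2)(c)] The relations (C).
\item[(2)(d)] $h_ih_{i+1}t_i=t_ih_{i+1}h_i$.
\item[(2)(e)] The relations (R4).
\item[(3)] The pentagonal relations (P), for $1\leq i_1<\dots<i_5\leq2n+2$.
\item[(4)(a)] The relations (T).
\end{enumerate}
\end{thm}

\begin{thm}\label{Lp}
A presentation of $\LMp$ is obtained from Theorem~\ref{Lb} by adding the relation
\begin{enumerate}
\item[(4)(b)] $t_{1,2n+1}=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Lc}
A presentation of $\LM$ is obtained from Theorem~\ref{Lp} by adding generators $h_{2n}$ and $r$ and the following relations.
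\begin{enumerate}
\item[(1)(e)] $h_1\comm h_4$, only when $n=2$.
\item[(4)(c)] $t_{1,2n}^{1-n}t_{2n-1}^{1-n}\cdots t_3^{1-n}t_1^{1-n}(h_{2n}\cdots h_2h_1)^{n+1}=1$.
\item[(5)(a)] $r^2=1$.
\item[(5)(b)] $rh_i=h_{2n+1-i}r$ for $1\leq i\leq2n$.
\item[(5)(c)] $rt_i=t_{2n+2-i}r$ for $2\leq i\leq2n$.
\item[(5)(d)] $rt_{1,j}=t_{1,2n+2-j}r$ for $2\leq j\leq2n$.
\end{enumerate}
\end{thm}

\subsection{Proofs of the presentations}

\begin{proof}[Proof of Theorems~\ref{Lb} and \ref{Lp}]
Let $G'$ be the group presented in Theorem~\ref{Lb}. The relations (1) contain (R1), the relations (2)(a) are (R2), and (2)(b) and (2)(d) together are (R3). So there is a homomorphism $G\to G'$, and it is onto by (T). All relations of $G'$ hold in $L$: this is clear for (1), and the rest is Lemma~\ref{true}. The composite $G\to G'\to L$ is the isomorphism of Theorem~\ref{core}, so $G'\cong L$. Both theorems now follow from Proposition~\ref{quot}.
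\end{proof}

The proof shows that (2)(c), (3), and the instances of (1) not in (R1) can be deleted from all the presentations.

The next proposition will serve for both closed cases.

\begin{prop}\label{index}
Let $\iota\colon L\to\Gamma$ be a homomorphism, put $N=\iota(P)$, and denote the images of $h_i$ and $t_{i,j}$ by the same letters. Suppose that $\Gamma$ is generated by $\iota(L)$ and elements $h_{2n}$, $r$ that satisfy (1)(e), (4)(c) and (5)(a)--(c). Suppose also that $rt_{1,j}r^{-1}\in N$ for $2\leq j\leq2n+1$. Then $N$ is normal in $\Gamma$ and $|\Gamma/N|\leq|W|$.
\end{prop}

\begin{proof}
Since $h_{2n}=rh_1r^{-1}$, the group $\Gamma$ is generated by $\iota(L)$ and the involution $r$. By Lemma~\ref{gen}, $N$ is normal if $rt_{i,j}r^{-1}\in N$ for $2\leq i<j\leq2n+1$. By (T), such a $t_{i,j}$ is a word in $h_2,\dots,h_{2n-1}$ and $t_2,\dots,t_{2n}$. By (5)(b) and (c), conjugation by $r$ replaces it by the mirrored word in the same letters. The mirrored word again induces the trivial permutation, so it lies in $N$.

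Now work in $\Gamma/N$. The elements $h_1,\dots,h_{2n-1}$ satisfy the relations of the transpositions $(i\ i+2)$ in $L/P$. Conjugating by $r$, we see that $h_2,\dots,h_{2n}$ satisfy the corresponding relations too. Thus $h_1,\dots,h_{2n}$ satisfy all Coxeter relations of $S_{n+1}\times S_{n+1}$, except possibly $h_1\comm h_{2n}$. Once that one is known, they generate a subgroup of order at most $((n+1)!)^2$ and index at most two, which proves the bound.

For $n=1$, the missing relation follows from (4)(c), which reads $(h_2h_1)^2=1$. For $n=2$, it is (1)(e). Let $n\geq3$, and put
\[
\alpha=h_{2n-1}\cdots h_3h_1,\qquad\beta=h_{2n}\cdots h_4h_2,\qquad w=\alpha\beta.
\]
The known commutations give $h_{2n}\cdots h_2h_1=\beta\alpha$, so $w^{n+1}=1$ by (4)(c). Let $1\leq i\leq2n-2$. If $i$ is odd, then $h_i\alpha=\alpha h_{i+2}$ and $h_{i+2}\comm\beta$. If $i$ is even, then $h_i\comm\alpha$ and $h_i\beta=\beta h_{i+2}$. In both cases $w^{-1}h_iw=h_{i+2}$. Hence
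\[
h_1=w^2h_5w^{-2},\qquad h_{2n}=w^{1-n}h_2w^{n-1}=w^2h_2w^{-2}.
\]
These commute because $h_5\comm h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lc}]
Let $\Gamma$ be the presented group. Its relations hold in $\LM$: relation (1)(e) is clear, and the other new ones follow by applying $\theta$ to Lemma~\ref{rlift}. So we have a homomorphism $\pi\colon\Gamma\to\LM$.

The natural map $\iota\colon L\to\Gamma$ kills $\langle z\rangle$, which is the whole kernel of $\pi\iota$. Hence $\pi$ is injective on $\iota(L)$, and it maps $N=\iota(P)$ isomorphically onto $\ker\Psi$. Proposition~\ref{index} applies, by (5)(d) and (4)(b). The induced map $\Gamma/N\to W$ is onto, because the permutations of the $h_i$ and $r$ generate $W$. It is therefore bijective, and $\pi$ is an isomorphism.
\end{proof}

\begin{rem}\label{needed}
For $n=2$, relation (1)(e) cannot be omitted. Let $H$ be generated by involutions $h_1,\dots,h_4$ subject to
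\[
h_1\comm h_2,\quad h_2\comm h_3,\quad h_3\comm h_4,\quad(h_1h_3)^3=(h_2h_4)^3=(h_4h_3h_2h_1)^3=1.
\]
The map $h_i\mapsto h_{5-i}$ is an automorphism $r$ of $H$. With every $t_{i,j}$ set equal to $1$, all relations of Theorem~\ref{Lc} other than (1)(e) hold in $H\rtimes\langle r\rangle$. The same is true for Theorem~\ref{Sc} below.

In $\mathrm{GL}_3(\mathbb F_3)$, let $U$ and $V$ be the elementary matrices with an entry $1$ in positions $(1,2)$ and $(2,3)$. Put
\[
h_3=\mathrm{diag}(-1,1,1),\quad h_2=\mathrm{diag}(1,1,-1),\quad h_1=h_3U,\quad h_4=Vh_2.
\]
Here $h_3$ inverts $U$ and commutes with $V$, while $h_2$ inverts $V$ and commutes with $U$. Also $h_4h_3h_2h_1=VU$ is unipotent, so its cube is trivial. Thus these matrices represent $H$. If $h_1$ and $h_4$ commuted, so would $U=h_3h_1$ and $V=h_4h_2$, which is false.
\end{rem}

\subsection{The first homology groups of the liftable mapping class groups}

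\begin{proof}[Proof of Theorem~\ref{HL}]
We write additively. Abelianizing (R1)--(R4) only identifies all $t_i$ with one class $t$, and $h_i$ with $h_{i+2}$. So $H_1(L)$ is free on $t$, $h_1$ and, if $n\geq2$, $h_2$. By (T),
\begin{equation}\label{zab}
z=n\bigl((n+1)h_1+(n-1)h_2-(n-1)t\bigr).
\end{equation}
This is $dn$ times a primitive element, which settles $\LMb$ and $\LMp$.

For $\LM$, relation (5)(b) identifies all $h_i$ with one class $h$. Then (T) gives
\[
t_{1,2s}=2s(s-1)h-s(s-2)t,\qquad t_{1,2s+1}=2s^2h-s(s-1)t.
\]
Put $y=2nh-(n-1)t$, which is $d$ times a primitive element of $\Z h\oplus\Z t$. It follows that
\begin{equation}\label{diff}
z=ny,\qquad t_{1,2n+2-j}-t_{1,j}=(n+1-j)y,
\end{equation}
and that (4)(c) becomes $(n+1)y=(n-1)^2y$. So (4)(b), (4)(c) and (5)(d) each say that a multiple of $y$ vanishes. They include $ny=0$ and $(n-1)y=0$, so together they are equivalent to $y=0$. The only other relation is $2r=0$.
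\end{proof}

\section{Presentations for the balanced superelliptic mapping class groups}\label{symmetric}

\subsection{Explicit lifts of the generators}

In \cite{HO}, the lifts of $t_i$ and $h_i$ are introduced as products of Dehn twists. We check that our lifts have that form, although the proofs of the presentations do not depend on this. Compare the lifts of half-twists in \cite{GM}. Write $T_\delta$ for the right-handed twist along a curve $\delta$.

\begin{lem}
The element $\wt t_i$ is the product of the twists along the $k$ lifts of $\gamma_{i,i+1}$. The lifts of $\gamma_{i,i+1}$ and $\gamma_{i+1,i+2}$ alternate in a closed chain of $2k$ curves. For one of the two directions around this chain, and any starting curve $\delta_1$, we have $\wt h_i=T_{\delta_1}T_{\delta_2}\cdots T_{\delta_{2k-1}}$.
\end{lem}

\begin{proof}
The first claim holds because $\gamma_{i,i+1}$ has trivial monodromy. For the rest, identify $D_{i,i+2}$ with a large disk in the $x$-plane, with branch points $-1,0,1$, and the covering with $y^k=x-x^{-1}$. The map $h_i$ is the rotation by $\pi$, tapered to the identity near the boundary. So $\wt h_i$ is the map $(x,y)\mapsto(-x,e^{\pi\sqrt{-1}/k}y)$, tapered near the boundary.

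The coordinate $y$ makes this curve a double covering, branched at the $2k$ points where $y^{2k}=-4$. Consider the tapered rotation by $\pi/k$ of a large disk in the $y$-plane. Its lift fixing the boundary agrees with $\wt h_i$ outside a disk around the point $x=0$, so the two are isotopic. This rotation is the product of the half-twists along any $2k-1$ consecutive arcs of the circle $|y|^k=2$ between branch points. Each half-twist lifts to the Dehn twist along the preimage of its arc \cite[Section~9.4]{FM}. Finally, these preimages lie alternately over the two circles $|x\pm1|=\sqrt2$, which make up the set $|x-x^{-1}|=2$. Those circles are isotopic to $\gamma_{i,i+1}$ and $\gamma_{i+1,i+2}$.
\end{proof}

\subsection{Main theorems for the balanced superelliptic mapping class groups}

The following are Theorems~6.10--6.12 of \cite{HO}, again with (1)(e) added. Three index ranges in Theorem~6.10 there are printed differently from those in Theorem~5.1, from which it is deduced; we use the latter. Let $\wt r$ be any lift of $r$.

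\begin{thm}\label{Sb}
The group $\SMb$ has the presentation of Theorem~\ref{Lb}, with $\wt h_i$ and $\wt t_{i,j}$ in place of $h_i$ and $t_{i,j}$.
\end{thm}

\begin{thm}\label{Sp}
A presentation of $\SMp$ is obtained from Theorem~\ref{Sb} by adding the relation
\begin{enumerate}
\item[(4)(b)] $\wt t_{1,2n+1}^{\,k}=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Sc}
A presentation of $\SM$ is obtained from Theorem~\ref{Sp} by adding generators $\wt h_{2n}$ and $\wt r$, the relations (1)(e), (4)(c) and (5)(a)--(c) of Theorem~\ref{Lc} with tildes on all letters, and the following relations.
\begin{enumerate}
\item[(1)(d)] $\wt h_{2n}\comm\wt t_{1,2n+1}$.
\item[(5)(d)] $\wt r\,\wt t_{1,j}=\wt t_{1,2n+2-j}\,\wt r$ for even $j$ with $2\leq j\leq2n$.
\item[(5)(e)] $\wt r\,\wt t_{1,j}\,\wt r^{-1}\,\wt t_{1,2n+2-j}^{\,-1}=\wt t_{1,2n+1}^{\,-1}$ for odd $j$ with $3\leq j\leq2n-1$.
\item[(5)(f)] $\wt r\,\wt t_{1,2n+1}=\wt t_{1,2n+1}^{\,-1}\,\wt r$.
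\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{Sb}, \ref{Sp} and \ref{Sc}]
The first two follow from Theorem~\ref{Lb} and Proposition~\ref{quot}.

Let $\Gamma$ be the group presented in Theorem~\ref{Sc}. Relation (1)(e) clearly holds in $\SM$, and (1)(d) holds because $\wt z=\zeta$. The other new relations hold by Lemma~\ref{rlift}. So we have a homomorphism $\pi\colon\Gamma\to\SM$.

The natural map $\iota\colon L\to\Gamma$ kills $\langle z^k\rangle$, which is the whole kernel of $\pi\iota$ by Proposition~\ref{quot}. Hence $\pi$ maps $N=\iota(P)$ isomorphically onto $\ker(\Psi\theta)$. Proposition~\ref{index} applies, by (5)(d)--(f). So the surjection $\Gamma/N\to W$ is bijective, and $\pi$ is an isomorphism.
\end{proof}

\subsection{The first homology groups of the balanced superelliptic mapping class groups}

\begin{proof}[Proof of Theorem~\ref{HS}]
The cases of $\SMb$ and $\SMp$ follow from Proposition~\ref{quot} and \eqref{zab}. For $\SM$, drop the tildes and define $h$, $t$ and $y$ as in the proof of Theorem~\ref{HL}. By \eqref{diff}, relation (5)(d) with $j=2$ gives $(n-1)y=0$. Relation (4)(c) then gives $(n+1)y=0$, and so $2y=0$. These imply (5)(d)--(f), which read
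\[
(n+1-j)y=0\ \ (j\text{ even}),\qquad(j-1)y=0\ \ (j\text{ odd}),\qquad2ny=0.
\]
Relation (4)(b) reads $kny=0$. Since $\gcd(2,n+1,kn)=d'$, the group $H_1(\SM)$ is the quotient of $\Z h\oplus\Z t\oplus\Z_2r$ by $d'y$. This element is $dd'$ times a primitive element of $\Z h\oplus\Z t$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} E. Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem{BH1} J. S. Birman and H. M. Hilden, \emph{On the mapping class groups of closed surfaces as covering spaces}, Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies 66, Princeton Univ. Press, 1971, 81--115.

\bibitem{BH2} J. S. Birman and H. M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. (2) \textbf{97} (1973), 424--439.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton Univ. Press, 2012.

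\bibitem{GM} T. Ghaswala and A. McLeay, \emph{Mapping class groups of covers with boundary and braid group embeddings}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1804.10609.

\bibitem{GW} T. Ghaswala and R. R. Winarski, \emph{The liftable mapping class group of balanced superelliptic covers}, New York J. Math. \textbf{23} (2017), 133--164, and its erratum.

\bibitem{HO} S. Hirose and G. Omori, \emph{Finite presentations for the balanced superelliptic mapping class groups}, arXiv:2203.13413.

\bibitem{KRS} P. Kapari, K. Rajeevsarathy and A. Sanghi, \emph{Generating the liftable mapping class groups of cyclic covers of spheres}, arXiv:2308.12071.

\bibitem{M} S. Manfredini, \emph{Some subgroups of Artin's braid group}, Topology Appl. \textbf{78} (1997), 123--142.

\bibitem{O} G. Omori, \emph{The balanced superelliptic mapping class groups are generated by three elements}, arXiv:2203.14460.

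\end{thebibliography}

\end{document}
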